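\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\renewcommand{\d}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Rf}{\mathfrak R}
\newcommand{\NG}{\mathrm{NG}}

\begin{document}

\title[Large deviations for coagulation trajectories]{Spatial coagulation processes: a short proof of the large-deviation principle for particle histories}
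\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andreis, K\"onig, Langhammer and Patterson proved a \emph{large-deviation principle} for the empirical measure of the particle histories in a spatial Marcus--Lushnikov process, conditioned either on a superlinear moment bound or on a maximal particle size. We give a short, self-contained proof. It rests on one exact identity that contains a free \emph{weight function}. One choice of the weight gives the upper bound by Markov's inequality, and another gives the lower bound by the law of large numbers. No other large-deviation principle is used.

The two conditionings are treated at once, and if the reference measure is finite, the same argument needs no conditioning. The \emph{gelation criteria} of these authors follow in a few more lines.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

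This paper concerns particles that sit in a Polish space and merge in pairs at random times. Andreis, K\"onig, Langhammer and Patterson \cite{AKLP} described such a system on a time interval $[0,T]$ as a gas of interacting trees, one for each particle alive at time $T$. Their main theorem is a large-deviation principle (LDP) for the empirical measure of these trees, and our purpose is to reach it by a shorter route. We explain the route in Section~\ref{sec-summary}, define the process in Section~\ref{sec-model} and introduce the trees in Section~\ref{sec-trees}. Numbered items of \cite{AKLP} refer to its arXiv version.

\subsection{Summary of the results}\label{sec-summary}

\subsubsection*{The theorem}
Start with about $N$ atoms and let pairs coagulate at rates of order $1/N$. Theorem~2.3 of \cite{AKLP} says that the empirical measure $\Vcal_N$ of the histories satisfies an LDP once large particles are suppressed by a conditioning. The rate function is the sum of an entropy relative to a measure $M$, which may be infinite, and a quadratic energy. We prove this in full as Theorem~\ref{thm-LDP}.

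\subsubsection*{The existing proof}
The only earlier proof that we know is the original one \cite[Sections 4, 5.1--5.3, 6 and Lemma 7.2]{AKLP}. It splits off the trees one at a time and obtains a Poisson process whose intensity depends on $N$. It then passes to the limiting intensity, makes this finite with an auxiliary parameter, shows that mass and energy are continuous on the conditioning set, and estimates two self-interaction terms. Finally, it proves an LDP for Poisson processes and applies Varadhan's lemma. The lower bound needs a further conditioning of the Poisson process, since the conditioning set is not open.

\subsubsection*{One identity, two weights}
We write down the density of the whole forest at once. This gives the identity \eqref{master}, in which every tree carries an arbitrary weight $u$. Both large-deviation bounds come from choosing $u$, and two observations keep them short.
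\begin{enumerate}
\item The total waiting term lies between the pair energy without its diagonal and the pair energy with it, see \eqref{sandwich}. The lower bound uses one of these inequalities and the upper bound the other. Self-interactions never have to be shown to be small.
\item The constraint $\langle\Vcal_N,f\rangle\le\beta$ itself makes $M$ finite: inserting the weight $\e^{-\eps f}$ costs at most $\eps\beta$ on the exponential scale. Neither the mass nor the full energy has to be continuous.
\end{enumerate}

\subsubsection*{By-products}
The choice $f\in\{0,\infty\}$ gives the conditioning on a maximal size. The choice $f=0$ gives an unconditioned LDP whenever $M$ is finite, which is not stated in \cite{AKLP}. We also recover the other two theorems of that paper, the Poissonian description and the criteria for gelation.

\subsection{The spatial Marcus--Lushnikov process}\label{sec-model}

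Fix a Polish space $\Scal$, a probability measure $\mu$ on $\Scal$ and $T\in(0,\infty)$. The \emph{type} of a particle is a pair $y=(x,m)\in\Scal\times\N$ of a site and a mass. We are given a symmetric measurable \emph{coagulation kernel} $K\colon(\Scal\times\N)^2\to[0,\infty)$ and a Markov \emph{placement kernel} $\Upsilon(y,y',\d z)$ into $\Scal$, symmetric in $y,y'$.

At time $0$ there are $n$ \emph{atoms} of mass one, labelled by $[n]=\{1,\dots,n\}$, at independent $\mu$-distributed sites. A particle is a set $C\subset[n]$ with a site $x_C$, and its type is $y_C=(x_C,|C|)$. The particles alive at time $t$ form a partition $P_t$ of $[n]$. Each unordered pair $\{C,D\}$ of distinct particles merges at rate $\frac1NK(y_C,y_D)$ into $C\cup D$, whose site is drawn from $\Upsilon(y_C,y_D,\cdot)$. We write $\P^N_n$ for the law of this jump process and $\Xi_t=\sum_{C\in P_t}\delta_{y_C}$ for its configuration. Our results are about the poissonised law
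\[
\P^N=\sum_{n\ge0}\e^{-N}\frac{N^n}{n!}\,\P^N_n,\qquad N\in\N,
\]
with expectation $\E^N$.

\subsection{Coagulation trajectories}\label{sec-trees}

Spaces of finite measures carry the weak topology. Let $\Gamma$ be the set of c\`adl\`ag paths $\xi=(\xi_t)_{t\in[0,T]}$ of finite point measures on $\Scal\times\N$ with the following properties: all points of $\xi_0$ have mass one, $\xi_T$ has exactly one point, and $\xi$ is constant apart from jumps that replace two points $(x,m),(x',m')$ by one point $(z,m+m')$. We give $\Gamma$ the Skorohod $J_1$-topology and write $\Mcal(\Gamma)$ for the finite measures on it. The \emph{size} $s(\xi)$ is the number of points of $\xi_0$; it equals the total particle mass in $\xi_t$ for every $t$.

A particle $C\in P_T$ has the \emph{trajectory} $\Xi^C\in\Gamma$ given by $\Xi^C_t=\sum_{D\in P_t\colon D\subset C}\delta_{y_D}$. The object of study is
\[
\Vcal_N=\frac1N\sum_{C\in P_T}\delta_{\Xi^C}\in\Mcal(\Gamma).
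\]

Section~\ref{sec-results} contains the statements, and Section~\ref{sec-discussion} relates them to earlier work. The proof of the LDP occupies Sections~\ref{sec-dist}--\ref{sec-LDPproof}. Gelation is treated in Section~\ref{sec-gel}.

\section{Results}\label{sec-results}

We write $\langle\nu,g\rangle=\int g\,\d\nu$ and $|\nu|=\langle\nu,1\rangle$, and we agree that $0\cdot\infty=0$ and $0\log0=0$. For finite measures $\nu,\lambda$, the relative entropy is $\Hcal(\nu|\lambda)=\langle\lambda,v\log v-v+1\rangle$ if $\nu=v\lambda$, and $\infty$ if $\nu\not\ll\lambda$.

\subsection{First result: the distribution of the trajectories}

The \emph{reference measure} on $\Gamma$ is
\begin{equation}\label{Mdef}
M=\sum_{n\ge1}\frac1{n!}\,\lim_{N\to\infty}N^{n-1}\,\P^N_n(\Xi\in\,\cdot\,\cap\Gamma).
\end{equation}
We shall see that the limit is increasing, also for fixed initial sites. Hence $M$ is the measure $M^{(T)}_\mu=\e\,\mathrm{Poi}_\mu\otimes\mathbb Q^{(T)}$ of \cite{AKLP}. The \emph{pair interaction} and the \emph{energy} are
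\[
R(\xi,\zeta)=\int_0^T\langle\xi_t\otimes\zeta_t,K\rangle\,\d t,\qquad
W(\nu)=\tfrac12\langle\nu\otimes\nu,R\rangle .
\]
For a configuration $\phi=\sum_a\delta_{y_a}$ put $\overline K(\phi)=\sum_{a<b}K(y_a,y_b)$. For a point measure $\eta=\sum_{i=1}^k\delta_{\xi^i}$ on $\Gamma$ and a function $u\ge0$ on $\Gamma$, define
\[
U(\eta)=\int_0^T\overline K(\xi^1_t+\dots+\xi^k_t)\,\d t,\qquad
\Pi_u(\eta)=\prod_{i=1}^ku(\xi^i).
\]
We call $U$ the \emph{waiting term}. A pair of particles belongs either to one trajectory or to two, so
\begin{equation}\label{Usplit}
U(\eta)=\sum_iU(\delta_{\xi^i})+\sum_{i<j}R(\xi^i,\xi^j).
\end{equation}
Since $0\le U(\delta_\xi)\le\frac12R(\xi,\xi)$, this gives
\begin{equation}\label{sandwich}
\frac12\sum_{i\ne j}R(\xi^i,\xi^j)\le U(\eta)\le\frac12\sum_{i,j}R(\xi^i,\xi^j)=W(\eta).
\end{equation}

\begin{theorem}[Weighted Poissonian description]\label{thm-dist}
For every $N$ and every measurable function $\Phi\ge0$ on the point measures on $\Gamma$,
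\begin{equation}\label{series}
\E^N\big[\Phi(N\Vcal_N)\big]=\e^{-N}\sum_{k\ge0}\frac{N^k}{k!}\int\big(\Phi\,\e^{-U/N}\big)\Big(\sum_{i=1}^k\delta_{\xi^i}\Big)\,M(\d\xi^1)\cdots M(\d\xi^k).
\end{equation}
Consequently, if $u\colon\Gamma\to[0,\infty]$ is $M$-integrable and $Y_N$ is a Poisson point process with intensity $NuM$, then
\begin{equation}\label{master}
\E^N\Big[\big(\Phi\,\e^{U/N}\,\Pi_u\big)(N\Vcal_N)\Big]=\e^{N(\langle M,u\rangle-1)}\,\mathtt E\big[\Phi(Y_N)\big].
\end{equation}
\end{theorem}

This is a form of \cite[Theorem~2.1]{AKLP}. To obtain the statement given there, take $u(\xi)=\e^{1-b}b^{s(\xi)}\e^{-U(\delta_\xi)/N}$ with $b>0$, replace $\Phi$ by $\Phi\,\e^{-U/N}/\Pi_u$, and use \eqref{Usplit}. Our factor $1/N$ in the rates is no restriction here, since $K$ is arbitrary.

\subsection{Main result: the large-deviation principle}

From now on we assume that, for some $H\in(0,\infty)$,
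\begin{equation}\label{AssK}
K\text{ is continuous and }K\big((x,m),(x',m')\big)\le Hmm'.
\end{equation}
This is the hypothesis of \cite[Theorem~2.3]{AKLP}. The bound is written there as $\langle v\otimes w,K\rangle\le H$ for all measures $v,w$ of total particle mass at most one; taking multiples of Dirac measures shows that the two forms agree.

Fix $\beta\in(0,\infty)$ and $f\colon\N\to[0,\infty]$. We regard $f$ as a function on $\Gamma$ by $f(\xi)=f(s(\xi))$, and put
\[
\Acal=\{\nu\in\Mcal(\Gamma)\colon\langle\nu,f\rangle\le\beta\}.
\]
The only property of $f$ that we need is
\begin{equation}\label{Assf}
M_\eps:=\e^{-\eps f}M\quad\text{is a finite measure for every }\eps>0.
\end{equation}
For $\nu\in\Acal$ define
\begin{equation}\label{Idef}
I(\nu)=\begin{cases}1-|\nu|+\langle\nu,\log u\rangle+W(\nu)&\text{if }\nu=uM,\\ \infty&\text{if }\nu\not\ll M.\end{cases}
\end{equation}
Young's inequality
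\begin{equation}\label{Young}
ug-\e^g\le u\log u-u
\end{equation}
with $g=-f$ shows that the negative part of $\log u$ is $\nu$-integrable, so \eqref{Idef} makes sense. Let $I_\Acal$ be equal to $I$ on $\Acal$ and to $\infty$ elsewhere.

\begin{theorem}[LDP for $\Vcal_N$]\label{thm-LDP}
Assume \eqref{AssK} and \eqref{Assf}; the latter holds whenever $f(r)/r\to\infty$ as $r\to\infty$. Then $I_\Acal$ has compact sublevel sets, and for closed $F$ and open $G$ in $\Mcal(\Gamma)$,
\begin{align}
\limsup_{N\to\infty}\frac1N\log\P^N(\Vcal_N\in F\cap\Acal)&\le-\inf_FI_\Acal,\label{upper}\\
\liminf_{N\to\infty}\frac1N\log\P^N(\Vcal_N\in G\cap\Acal)&\ge-\inf_GI_\Acal.\label{lower}
\end{align}
Consequently, under $\P^N(\,\cdot\mid\Vcal_N\in\Acal)$, the measure $\Vcal_N$ satisfies an LDP on $\Mcal(\Gamma)$ with speed $N$ and rate function $I_\Acal-\inf I_\Acal$.
\end{theorem}

Three choices of $f$ are of interest.
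\begin{enumerate}
\item A finite superlinear $f$ gives \cite[Theorem~2.3(1)]{AKLP}. The additional condition $f(r)\ge r$ imposed there is not needed.
\item Take $f(r)=0$ for $r\le L$ and $f(r)=\infty$ for $r>L$. Then $\Acal=\{\nu\colon\nu(s>L)=0\}$, and on this set
\[
I(\nu)=\Hcal(\nu|M^{\le L})+1-|M^{\le L}|+W(\nu),
\]
where $M^{\le L}$ is the restriction of $M$ to $\{s\le L\}$. This is \cite[Theorem~2.3(2)]{AKLP}.
\item If $|M|<\infty$, we may take $f=0$, and the LDP holds without conditioning. By Lemma~\ref{lem-growth} this applies when $\e^2HT<2$.
\end{enumerate}

\subsection{Third result: criteria for gelation}

Following \cite{AKLP}, let
\[
\NG=\lim_{L\to\infty}\limsup_{N\to\infty}\E^N\big[\langle\Vcal_N,s\one_{\{s\le L\}}\rangle\big],\qquad
q=\limsup_{n\to\infty}M(s=n)^{1/n},
\]
and say that there is a \emph{gel} at time $T$ if $\NG<1$. Let $\kappa$ be the infimum of $I$ over all $\nu$ that are carried by $\{s\le L\}$ for some $L$. Write $\Rf\nu(\xi)=\langle\nu,R(\xi,\cdot)\rangle$.

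\begin{theorem}[Non-gelation and gelation]\label{thm-gel}
Assume \eqref{AssK}.
\begin{enumerate}
\item If $q<1$, then:
\begin{enumerate}
\item $I$ has compact sublevel sets in $\Mcal(\Gamma)$;
\item $\NG=1$;
\item every minimiser of $I$ solves the Euler--Lagrange equation $\nu=\e^{-\Rf\nu}M$;
\item the laws of $\Vcal_N$ and of $\frac1N\Xi_0$ under $\P^N$ are tight;
\item every subsequential limit in law $\Vcal$ of $\Vcal_N$ satisfies $\langle\Vcal,s\rangle=1$ almost surely.
\end{enumerate}
\item If $\kappa>0$, then $\NG<1$. For any value of $\kappa$ and any $L$, every minimiser of $I$ on $\{\nu\colon\nu(s>L)=0\}$ solves $\nu=\e^{-\Rf\nu}M^{\le L}$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~2.8]{AKLP}, without the lower bound on $K$ that is assumed in part~(2) there. Continuity of $K$ is not listed in that statement, but its proof uses it, and so does ours.

\section{Background discussion}\label{sec-discussion}

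\subsection{Comments on the proof}

\begin{rem}[The role of the conditioning]
In \cite{AKLP}, the measure $M$ is made finite by a factor $b^s$ with $b$ small. This puts the term $\langle\nu,s\rangle\log b$ into the rate function. That term is not lower semicontinuous, and the conditioning serves to make it continuous. Our factor $\e^{-\eps f}$ produces the term $-\eps\langle\nu,f\rangle$ instead. It is no more regular, but on $\Acal$ it lies in $[-\eps\beta,0]$ and disappears as $\eps\downarrow0$. This is also why \eqref{Assf} is the only condition on $f$.\hfill$\Diamond$
\end{rem}

\begin{rem}[Inputs and scope]
No result of \cite{AKLP} is used. We rely on the construction of a jump process from its holding times, the strong law of large numbers, Prohorov's theorem, and basic facts on the weak and Skorohod topologies \cite{Kal}. We do not revisit the further results of \cite{AKLP} on the path $\frac1N\Xi$, on uniqueness of minimisers, on upper bounds for the gelation time, or on the Smoluchowski equation.\hfill$\Diamond$
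\end{rem}

\subsection{Related literature}

\subsubsection*{Coagulation models}
The process goes back to Marcus \cite{Mar} and Lushnikov \cite{Lus}, and the spatial version is a cluster coagulation process in the sense of Norris \cite{Nor}. Jacquot \cite{Jac} encoded the non-spatial process by labelled binary trees with merger times and proved a law of large numbers for their empirical measure; we use the same encoding. The idea of viewing the trees as a Poisson process with a repulsive pair interaction, the measure $M$ and the function $I$ are due to \cite{AKLP}. Recently, Shi and Sun \cite{SS} obtained a pathwise upper bound for cluster coagulation processes with gelation, and a lower bound near unique solutions of tilted Flory equations. They study the flow of configurations, so both the random object and the rate function differ from those considered here.

\subsubsection*{Large deviations for Gibbs measures}
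Several of our tools are classical. Cutting off a pair interaction at a fixed height, so that its diagonal becomes harmless, is a device of Ben Arous and Guionnet \cite{BAG}. The covering argument in the upper bound is the usual one \cite[Section~4.5.1]{DZ}, and Lemma~\ref{lem-dual} is a form of the Donsker--Varadhan formula \cite{DV}. The lower bound is Cram\'er's change of measure, which Liu and Wu \cite{LW} combine with the law of large numbers for mean-field Gibbs measures; see also \cite{DLR}. The results in \cite{DLR,LW} concern a fixed number of points, a normalisable reference measure and no conditioning. The bound \eqref{intensity} below is the familiar comparison of a repulsive Gibbs process with a Poisson process, see \cite{GK}.

\section{Proof of Theorem~\ref{thm-dist}: the density of a forest}\label{sec-dist}

A path $\omega$ of the labelled process on $[0,T]$, with label set $A$, is a marked binary forest. The vertices are the particles $C\subset A$ that exist at some time. The leaves are the atoms, and the roots are the blocks of $P_T$. An inner vertex $C$ has as children the two particles $C',C''$ that merged into it. Every vertex carries a site $x_C$, and every inner vertex a birth time $t_C\in(0,T]$. The only constraint is that a vertex is born after its children. On such forests define
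\begin{equation}\label{Lambda}
\Lambda_A(\d\omega)=\prod_{i\in A}\mu(\d x_{\{i\}})\prod_{C\text{ inner}}K(y_{C'},y_{C''})\,\Upsilon(y_{C'},y_{C''},\d x_C)\,\d t_C .
\end{equation}
Here we sum over the finitely many shapes and compose the kernels from the leaves to the roots. Ties between birth times form a null set. Let $\Lambda^1_A$ be the restriction of $\Lambda_A$ to forests with a single tree.

The density of a path of a jump process is the product of the rates of its jumps, multiplied by the exponential of minus the time integral of the total jump rate. In our case the total rate is $\frac1N\overline K(\Xi_t)$, and a forest with $n$ leaves and $k$ trees has $n-k$ jumps. Therefore
\begin{equation}\label{density}
\P^N_n(\d\omega)=N^{k-n}\,\e^{-U(\eta)/N}\,\Lambda_{[n]}(\d\omega),
\end{equation}
where $\eta=N\Vcal_N(\omega)$ is the point measure of the $k$ trajectories. The case $k=1$ shows that the limit in \eqref{Mdef} is increasing and that
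\begin{equation}\label{Mtrees}
M=\sum_{n\ge1}\frac1{n!}\,\Lambda^1_{[n]}\circ\Xi^{-1}.
\end{equation}

Neither the factors in \eqref{Lambda} nor the constraints on the times link different trees. On the forests with roots $C_1,\dots,C_k$, the measure $\Lambda_{[n]}$ is thus the product of $\Lambda^1_{C_1},\dots,\Lambda^1_{C_k}$. A partition into $k$ blocks can be ordered in $k!$ ways, and $[n]$ has $n!/(n_1!\cdots n_k!)$ ordered partitions with block sizes $n_1,\dots,n_k$. Hence
\[
\E^N\big[\Phi(N\Vcal_N)\big]
=\sum_{n\ge0}\e^{-N}\frac{N^n}{n!}\sum_{k\ge0}\frac{N^{k-n}}{k!}
\sum_{\substack{n_1,\dots,n_k\ge1\\ n_1+\dots+n_k=n}}\frac{n!}{n_1!\cdots n_k!}
\int\big(\Phi\,\e^{-U/N}\big)(\eta)\,\d\bigotimes_{i=1}^k\Lambda^1_{[n_i]}.
\]
The factors $N^n$ and $n!$ cancel, and \eqref{Mtrees} turns this into \eqref{series}.

Now apply \eqref{series} to $\Phi\,\e^{U/N}\Pi_u$. The right-hand side becomes
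\[
\e^{-N}\sum_{k\ge0}\frac1{k!}\int\Phi\Big(\sum_{i=1}^k\delta_{\xi^i}\Big)\,\d(NuM)^{\otimes k}.
\]
The series equals $\e^{N\langle M,u\rangle}\mathtt E[\Phi(Y_N)]$ by the definition of a Poisson process. This proves \eqref{master}.\qed

\section{Preparations}\label{sec-prep}

We need three elementary facts: on the topology of $\Gamma$, on the growth of $M$, and on the entropy.

\begin{lemma}[Topology]\label{lem-top}
The space $\Gamma$ is Polish, the functions $s$ and $R$ are continuous, and $R(\xi,\zeta)\le HTs(\xi)s(\zeta)$.
\end{lemma}

\begin{proof}
Recall that finite point measures converge weakly if and only if they eventually have the same number of points and these converge after renumbering.

We show that $\Gamma$ is closed in the Skorohod space, which is Polish. Let $\xi^n\in\Gamma$ converge to $\xi$. Time changes preserve $\Gamma$, so we may assume that the convergence is uniform in the Prohorov metric. Point measures at distance less than one have equally many points. For large $n$, therefore, $|\xi^n_t|=|\xi_t|$ for all $t$. So these $\xi^n$ all jump at the same times, and $\xi$ is constant in between. The form of the jumps and the conditions at times $0$ and $T$ pass to the limit, because the points converge. Thus $\xi\in\Gamma$.

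The size is continuous because $\xi\mapsto\xi_0$ is. By \eqref{AssK}, $\langle\xi_t\otimes\zeta_t,K\rangle\le Hs(\xi)s(\zeta)$. If $\xi^n\to\xi$ and $\zeta^n\to\zeta$, then $\xi^n_t\to\xi_t$ and $\zeta^n_t\to\zeta_t$ for all but finitely many $t$. Continuity of $K$ and dominated convergence give $R(\xi^n,\zeta^n)\to R(\xi,\zeta)$.
\end{proof}

In particular, the set $\Acal$ is closed, since $\langle\nu,f\rangle=\sup_j\langle\nu,f\wedge j\rangle$. Moreover, the cut-off energies
\[
W_\ell(\nu)=\tfrac12\langle\nu\otimes\nu,R\wedge\ell\rangle,\qquad\ell\ge0,
\]
are continuous on $\Mcal(\Gamma)$ and increase to $W$ as $\ell\to\infty$.

\begin{lemma}[Growth of $M$]\label{lem-growth}
We have $M(s=n)\le\e^{2n}(HT/2)^{n-1}$. In particular, \eqref{Assf} holds if $f(r)/r\to\infty$.
\end{lemma}

\begin{proof}
List the $n-1$ mergers of a tree chronologically. Their times fill a simplex of volume $T^{n-1}/(n-1)!$. Given the earlier mergers, summing over the next pair and integrating over the new site gives a factor $\overline K(\phi)\le Hn^2/2$, where $\phi$ is the current configuration. By \eqref{Mtrees},
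\[
M(s=n)\le\frac{(HTn^2/2)^{n-1}}{n!\,(n-1)!}.
\]
It remains to note that $n^{n-1}/n!\le n^{n-1}/(n-1)!\le\e^n$.
\end{proof}

\begin{lemma}[Variational formula]\label{lem-dual}
Let $\nu,\lambda\in\Mcal(\Gamma)$. The supremum of $\langle\nu,g\rangle-\langle\lambda,\e^g\rangle$ over bounded continuous $g$ equals $\langle\nu,\log v\rangle-|\nu|$ if $\nu=v\lambda$, and equals $\infty$ if $\nu\not\ll\lambda$.
\end{lemma}

\begin{proof}
The inequality ``$\le$'' is \eqref{Young}. For the converse we may use bounded measurable $g$, since each such function is a limit in $L^1(\nu+\lambda)$ of uniformly bounded continuous ones. If $\nu=v\lambda$, take $g=(-j)\vee(\log v\wedge j)$; then $vg-\e^g$ increases to $v\log v-v$ as $j\to\infty$. Otherwise take $g=j\one_B$ with $\lambda(B)=0<\nu(B)$.
\end{proof}

\section{Proof of Theorem~\ref{thm-LDP}: the LDP}\label{sec-LDPproof}

\subsection{The upper bound and the sublevel sets}

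Let $\eps>0$ and $\ell\ge0$. Let $g\colon\Gamma\to(-\infty,\infty]$ be measurable and bounded below, with $a:=\langle M_\eps,\e^g\rangle<\infty$. To these data we attach the \emph{test functional}
\[
J(\nu)=1-\eps\beta-a+\langle\nu,g\rangle+W_\ell(\nu).
\]

\begin{lemma}[Test functionals]\label{lem-test}
\leavevmode
\begin{enumerate}
\item Every test functional satisfies $\sup_N\E^N\big[\e^{NJ(\Vcal_N)}\one\{\Vcal_N\in\Acal\}\big]<\infty$.
\item On $\Acal$, every test functional is at most $I$, and $I$ is the supremum of the continuous ones.
\item Some test functional $J_0$ has compact sublevel sets.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $N\Vcal_N=\sum_{i=1}^k\delta_{\xi^i}$. The left inequality in \eqref{sandwich} gives
\[
NW_\ell(\Vcal_N)\le\frac{U(N\Vcal_N)}N+\frac{k\ell}{2N}.
\]
On $\{\Vcal_N\in\Acal\}$ we also have $\sum_if(\xi^i)\le N\beta$. On this event, therefore,
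\[
\e^{NJ(\Vcal_N)}\le\e^{N(1-a)}\big(\e^{U/N}\Pi_u\big)(N\Vcal_N),\qquad\text{where }u=\e^{g+\ell/(2N)}\,\e^{-\eps f}.
\]
By \eqref{master} with $\Phi=1$, the right-hand side has expectation $\exp\{Na(\e^{\ell/(2N)}-1)\}$. This converges to $\e^{a\ell/2}$.

(2) A measure $\nu\in\Acal$ is carried by $\{f<\infty\}$. Hence $\nu\ll M$ if and only if $\nu\ll M_\eps$, and then $\log\frac{\d\nu}{\d M_\eps}=\log\frac{\d\nu}{\d M}+\eps f$ holds $\nu$-almost everywhere. Fix $\eps$ and apply Lemma~\ref{lem-dual} with $\lambda=M_\eps$. The supremum of $J(\nu)$ over $\ell$ and over bounded continuous $g$ is
\[
I(\nu)-\eps\big(\beta-\langle\nu,f\rangle\big),
\]
which lies between $I(\nu)-\eps\beta$ and $I(\nu)$. By \eqref{Young}, no other $g$ gives a larger value. The functionals with bounded continuous $g$ are continuous, and we let $\eps\downarrow0$.

(3) The finite measure $M_1$ is tight. Choose compact sets $\Kcal_1\subset\Kcal_2\subset\cdots$ with $M_1(\Kcal_j^{\rm c})\le\e^{-2j}$, and put
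\[
g=1+\sum_{j\ge1}\one_{\Kcal_j^{\rm c}},\qquad\eps=1,\qquad\ell=0.
\]
Then $a\le\e|M_1|+\sum_j\e^{j+1-2j}<\infty$, and $J_0(\nu)$ equals $\langle\nu,g\rangle$ up to a constant. The set $\{\nu\colon\langle\nu,g\rangle\le r\}$ is closed, as $g$ is lower semicontinuous. Its elements satisfy $|\nu|\le r$ and $\nu(\Kcal_j^{\rm c})\le r/j$, so it is compact by Prohorov's theorem.
\end{proof}

By (2) and because $\Acal$ is closed, the set $\{I_\Acal\le r\}$ is closed and contained in $\{J_0\le r\}$. Hence it is compact.

Now let $F$ be closed and $r<\inf_FI_\Acal$. By (2), the compact set $F\cap\Acal\cap\{J_0\le r\}$ is covered by finitely many open sets $\{J_1>r\},\dots,\{J_p>r\}$, where the $J_i$ are continuous test functionals. By (1) and Markov's inequality,
\[
\P^N(\Vcal_N\in F\cap\Acal)\le\sum_{i=0}^p\P^N\big(J_i(\Vcal_N)>r,\ \Vcal_N\in\Acal\big)\le C\e^{-Nr},
\]
with $C$ independent of $N$. This proves \eqref{upper}.

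\subsection{The lower bound}

Let $\nu=uM\in G\cap\Acal$ with $I(\nu)<\infty$, so that $\log u\in L^1(\nu)$. The measures $\nu_L=(1-\frac1L)\one_{\{s\le L\}}\nu$ converge to $\nu$, and $I(\nu_L)\to I(\nu)$ by dominated and monotone convergence. We may therefore assume that $\langle\nu,f\rangle<\beta$ and that $\nu$ is carried by $\{s\le L\}$ for some $L$.

Let $Y_N=Z_1+\dots+Z_N$, where $Z_1,Z_2,\dots$ are independent Poisson point processes with intensity $\nu$. Apply the strong law of large numbers to $f$, to $\log u$, and to a countable family of functions that determines weak convergence. Almost surely,
\[
\tfrac1NY_N\to\nu,\qquad\langle\tfrac1NY_N,f\rangle\to\langle\nu,f\rangle,\qquad\langle\tfrac1NY_N,\log u\rangle\to\langle\nu,\log u\rangle.
\]
Also $W(\frac1NY_N)\to W(\nu)$, since $W=W_\ell$ with $\ell=HTL^2$ for measures carried by $\{s\le L\}$.

Fix $\delta>0$, put $c=W(\nu)+\langle\nu,\log u\rangle+\delta$, and let $B_N$ be the set of point measures $\eta$ with
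\[
\tfrac1N\eta\in G\cap\Acal\qquad\text{and}\qquad\e^{U(\eta)/N}\,\Pi_u(\eta)\le\e^{Nc}.
\]
The right inequality in \eqref{sandwich} reads $U(\eta)/N\le NW(\frac1N\eta)$. The limits above therefore give $\mathtt P(Y_N\in B_N)\to1$. Now \eqref{master} with $\Phi=\one_{B_N}$ yields
\[
\e^{Nc}\,\P^N(\Vcal_N\in G\cap\Acal)\ge\e^{N(|\nu|-1)}\,\mathtt P(Y_N\in B_N).
\]
Since $c+1-|\nu|=I(\nu)+\delta$, this proves \eqref{lower}.

Finally, take $F=G=\Mcal(\Gamma)$. This shows that $\frac1N\log\P^N(\Vcal_N\in\Acal)\to-\inf I_\Acal$, where $0\le\inf I_\Acal\le I(0)=1$. Dividing by $\P^N(\Vcal_N\in\Acal)$ gives the conditional LDP, and the proof of Theorem~\ref{thm-LDP} is complete.\qed

\section{Proof of Theorem~\ref{thm-gel}: (non-)gelation}\label{sec-gel}

Let $D_L=N\langle\Vcal_N,s\one_{\{s>L\}}\rangle$ be the number of atoms in particles larger than $L$ at time $T$. The total number of atoms, $N\langle\Vcal_N,s\rangle$, is Poisson distributed with mean $N$. Hence
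\[
\NG=1-\lim_{L\to\infty}\liminf_{N\to\infty}\E^N[D_L/N].
\]
We use twice that $U(\eta+\eta')\ge U(\eta)+U(\eta')$, which follows from \eqref{Usplit}. Note also that $q<1$ implies $\langle M,\e^{\delta s}\rangle<\infty$ for some $\delta>0$.

\subsection{Euler--Lagrange equations}

We prove (1)(c) and the second claim of (2) together. Let $\nu$ be a minimiser, and let $M'$ be $M$ in the first case and $M^{\le L}$ in the second. Then $\langle\nu,s\rangle<\infty$; in the first case this follows from \eqref{Young} with $g=\delta s$. So $\Rf\nu$ is finite, and the measure $\nu^*=\e^{-\Rf\nu}M'$ satisfies $\langle\nu^*,s\rangle<\infty$ as well. For $t\in[0,1]$ and $\nu_t=(1-t)\nu+t\nu^*$, expanding the quadratic form $W$ gives
\[
I(\nu_t)=1-|\nu^*|-W(\nu)+\Hcal(\nu_t|\nu^*)+t^2\,W(\nu^*-\nu).
\]
All terms are finite by Lemma~\ref{lem-top}. By minimality of $\nu$ and convexity of the entropy,
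\[
0\le I(\nu_t)-I(\nu)\le-t\,\Hcal(\nu|\nu^*)+t^2\,W(\nu^*-\nu).
\]
Letting $t\downarrow0$ shows that $\Hcal(\nu|\nu^*)=0$, that is, $\nu=\nu^*$.

\subsection{The subcritical case}

Let $q<1$. Then $M$ is finite, and Theorem~\ref{thm-LDP} with $f=0$ gives (a). By Lemma~\ref{lem-test}, $\P^N(J_0(\Vcal_N)>r)\le C\e^{-r}$ for all $r>0$ and all $N$, so the laws of $\Vcal_N$ are tight. Those of $\frac1N\Xi_0$ are tight because the empirical measure of the initial sites converges to $\mu$. This is (d).

Next, take $\Phi(\eta)=\langle\eta,g\rangle$ with $g\ge0$ in \eqref{series}. By symmetry we may replace $\Phi$ by $kg(\xi^k)$, and removing $\xi^k$ does not increase $U$. What remains is $N\langle M,g\rangle$ times the series for $\Phi=1$. Thus
\begin{equation}\label{intensity}
\E^N\big[\langle\Vcal_N,g\rangle\big]\le\langle M,g\rangle .
\end{equation}
In particular $\sup_N\E^N[D_L/N]\le\langle M,s\one_{\{s>L\}}\rangle$, which tends to $0$ as $L\to\infty$. This proves (b).

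For (e), note that $\langle\Vcal_N,s\rangle\to1$ in $L^1$, and that $\nu\mapsto\langle\nu,s\one_{\{s\le L\}}\rangle$ is continuous. Hence $\langle\Vcal,s\one_{\{s\le L\}}\rangle$ is at most one almost surely, and its mean is at least $1-\langle M,s\one_{\{s>L\}}\rangle$. Now let $L\to\infty$.

\subsection{The supercritical case}

Let $\kappa>0$. In \eqref{series}, separate the trajectories of size at most $L$ from the larger ones. By superadditivity of $U$, the series is bounded by a product of two series of the same kind:
\[
\P^N(D_L=j)\le\P^N(D_L=0)\;\e^{N}\,\P^N\big(N\langle\Vcal_N,s\rangle=D_L=j\big)\le\P^N(D_L=0)\,\frac{N^j}{j!}.
\]
For $\eps\in(0,1)$ we have $\sum_{j\le\eps N}N^j/j!\le\eps^{-\eps N}\sum_{j}(\eps N)^j/j!=(\e/\eps)^{\eps N}$. Applying \eqref{upper} with $f=\infty\cdot\one_{\{s>L\}}$ to bound $\P^N(D_L=0)$, we obtain
\[
\limsup_{N\to\infty}\frac1N\log\P^N(D_L\le\eps N)\le\eps\log(\e/\eps)-\kappa\qquad\text{for every }L.
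\]
Choose $\eps$ so small that the right-hand side is negative. Then $\liminf_N\E^N[D_L/N]\ge\eps$ for every $L$, and so $\NG\le1-\eps$.\qed

\end{document}
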